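\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}

\title[Homogeneous Fr\'echet--Urysohn compacta]{Homogeneous Fr\'echet--Urysohn compacta in forcing extensions}
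\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a ccc forcing with the following property: for every thin-tall space $T$ of the ground model, the extension contains a homogeneous compact space in which convergence to each point is the pullback of convergence to infinity in $T$. It follows that consistently a homogeneous compact space may be Fr\'echet--Urysohn, and even a continuous image of a first countable compact space, without being first countable. This solves Arhangel'skii's problem whether ZFC proves that homogeneous sequential compact spaces are first countable. The same forcing yields a homogeneous Fr\'echet--Urysohn compact space whose square is not Fr\'echet--Urysohn.
\end{abstract}

\maketitle

\section{Introduction}

Weak countability properties of a compact space often become much stronger when the space is \textit{homogeneous}, that is, when its homeomorphism group acts transitively. One of the oldest results of this kind concerns convergent sequences. A space is \textit{Fr\'echet--Urysohn} if each point in the closure of a set is the limit of a sequence from that set, and it is \textit{sequential} if each set closed under limits of sequences is closed. First countable spaces are Fr\'echet--Urysohn, and Fr\'echet--Urysohn spaces are sequential. In 1970 Arhangel'skii \cite{Arh70} proved that a homogeneous sequential compactum has at most $\cc$ points. By the \v{C}ech--Posp\'{\i}\v{s}il theorem, such a space is therefore first countable whenever $\cc<2^{\w_1}$. He asked whether this conclusion is a theorem of ZFC. The question is Problem 3 of the list from \cite{Arh78}, as reprinted with comments in Pearl \cite{Pea03}, and to our knowledge it has remained open.

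The positive answer is known to be consistent in a stronger form. De la Vega \cite{dlV} extended Arhangel'skii's theorem to compacta of countable tightness (see Carlson \cite{Car} for later developments). Dow \cite{Dow88} showed that under the Proper Forcing Axiom every non-empty compactum of countable tightness has a point of countable character, so the equality $\cc=2^{\w_1}$ does not suffice for a counterexample. In the other direction, Malykhin \cite{Mal87} forced a Fr\'echet--Urysohn compactum with no point of countable character, and Koszmider \cite{Kos99} obtained one which is a continuous image of a first countable compactum. Neither construction provides homogeneity. Van Mill \cite{vM03} found a compactum of countable $\pi$-weight and uncountable character which is homogeneous under $\mathrm{MA}+\neg\mathrm{CH}$, but it is not sequential.

We show here that Arhangel'skii's question has a negative answer. The main result (Theorem \ref{theorem:main}) says that in a suitable ccc extension, for every ground model thin-tall space $T$ (Definition \ref{def:thin}), there is a homogeneous compactum $K$ with the following property: for each $x\in K$ some continuous map of $K$ onto the one-point compactification of $T$ sends $x$, and only $x$, to the point at infinity. Thus every point of $K$ has character $\w_1$, and the convergence properties of $K$ can be prescribed by choosing $T$.

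Two choices of $T$ are worked out. The first gives a homogeneous compactum which is a continuous image of a first countable compactum, hence Fr\'echet--Urysohn, but is not first countable (Theorem \ref{theorem:image}). This strengthens the results of Malykhin and Koszmider quoted above. The second gives a homogeneous Fr\'echet--Urysohn compactum whose square is sequential but not Fr\'echet--Urysohn (Theorem \ref{theorem:square}). So the three classes of homogeneous compacta, which coincide under CH, are consistently all different.

Our use of a fixed ground model algebra follows Sobota and Zdomskyy \cite{SZ19}, who studied convergence of measures. They keep a Boolean algebra of the ground model unchanged while forcing enlarges the continuum. They then control new sequences by means of a ground model sequence of conditions, taken from a countable elementary submodel, of which infinitely many belong to the generic filter \cite[Lemma 4.2 and Theorem 5.3]{SZ19}. In our setting the fixed algebra describes the neighborhoods of a single point, and the forcing makes every point look like that one. Proposition \ref{prop:reduction} gives both the chain condition and similar sequences of conditions (Corollary \ref{cor:branch}). These sequences are needed for the second example. For the first one, the relevant property of the fixed algebra is absolute. The space $K$ itself is an iterated resolution in the sense of Fedorchuk \cite{Fed68}, arranged along a tree as in Koszmider's $\mathcal T$-algebras \cite{Kos99}. Resolutions were used to obtain homogeneity in \cite{vM03}, and adding isomorphisms between structures of size $\w_1$ by finite conditions goes back to Baumgartner \cite{Bau73}.

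Section \ref{section:manifolds} introduces a class of zero-dimensional manifolds and relates it to thin-tall spaces. In Section \ref{section:trees} we show, in ZFC, that a coherent system of embeddings between such manifolds produces a homogeneous compactum. The iteration adding these systems is described in Section \ref{section:aux}. In Section \ref{section:main} we prove that it is ccc and deduce Theorem \ref{theorem:main}. The two examples are given in Section \ref{section:consequences}.

\section{Thin-tall spaces and manifolds\label{section:manifolds}}

All spaces are Hausdorff, and a \textit{compactum} is a compact space. The one-point compactification of a locally compact space $Y$ is denoted by $Y^+=Y\cup\{\infty\}$. Composition of maps is written as juxtaposition.

\begin{definition}\label{def:thin}
A locally compact scattered space $T$ is \textit{thin-tall} if its Cantor--Bendixson levels $T_\alpha$, $\alpha<\w_1$, are countably infinite and cover $T$.
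\end{definition}

Every $p\in T_\alpha$ has a compact open neighborhood $N_p$ with $N_p\setminus\{p\}\subset T_{<\alpha}=\bigcup_{\beta<\alpha}T_\beta$, and $p$ is an accumulation point of $T_\beta$ for each $\beta<\alpha$. Compact subsets of $T$ are countable. Hence $T^+$ is the Stone space of a Boolean algebra of size $\w_1$, and $\infty$ has character $\w_1$.

\subsection{Model spaces}

We need a group action of the following kind, whose existence is surely known.

\begin{lemma}\label{lemma:group}
Some countable group $\Gamma$ acts freely by homeomorphisms on the Cantor set $C$ in such a way that any two non-empty proper clopen sets are translates of each other.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the free group on generators $a_{n,k}$ ($n\ge1$, $k\in\w$). Being residually finite, it is a subgroup of a product $H$ of $\w$ many non-trivial finite groups. Put $C=H^\w$. For each $n\ge1$ choose homeomorphisms $\psi_{n,k}$ of the Cantor set $H^n$ such that every non-empty proper clopen subset of $H^n$ is sent to every other one by some $\psi_{n,k}$. Let $a_{n,k}$ act as $\psi_{n,k}$ on the first $n$ coordinates and as left multiplication by $a_{n,k}$ on each of the others. An element $g\neq1$ acts on all sufficiently late coordinates as left multiplication by $g$, so it has no fixed point. The second property holds because clopen sets depend on finitely many coordinates.
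\end{proof}

Fix this action and a point $c_0\in C$. By recursion on $\alpha<\w_1$ we define zero-dimensional metrizable compacta $Z_\alpha=U_\alpha\sqcup C$. Let $U_0=\emptyset$. For $\alpha>0$ let $U_\alpha$ be the topological sum of the spaces $\{g\}\times Z_\beta$ ($g\in\Gamma$, $\beta<\alpha$), called its \textit{summands}. We topologize $Z_\alpha$ by identifying it with a closed subset of $U_\alpha^+\times C$ through
\[(g,z)\mapsto\big((g,z),gc_0\big),\qquad c\mapsto(\infty,c).\]
The formula $g'(g,z)=(g'g,z)$ extends the action of $\Gamma$ on $C$ to an action on $Z_\alpha$ by homeomorphisms. Since the orbit of $c_0$ is dense, we have:
\begin{enumerate}[(Z1)]
\item an open subset of $Z_\alpha$ which meets $C$ contains, for each $\beta<\alpha$, infinitely many summands $\{g\}\times Z_\beta$.
\end{enumerate}

A \textit{standard embedding} $i\colon Z_\beta\to Z_\alpha$ is the identity or a finite composition of inclusions $z\mapsto(g,z)$ of summands. Every $z\in Z_\alpha$ equals $i(c)$ for a unique standard embedding $i\colon Z_\beta\to Z_\alpha$ and a unique $c\in C\subset Z_\beta$. We call $\beta$ the \textit{rank} of $z$. In particular, $C$ is the set of points of rank $\alpha$ in $Z_\alpha$. An \textit{elementary map} is a map $i'gi^{-1}$, where $i,i'$ are standard embeddings with the same domain $Z_\beta$, and $g\in\Gamma$ acts on $Z_\beta$.

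Suppose that $i'gi^{-1}$ is defined at $z=i_0(c)$, where $i_0$ is standard and $c\in C$. Then it agrees near $z$ with an elementary map of the form $i_1g_1i_0^{-1}$. Indeed, either $i_0=i$, or $i^{-1}(z)$ lies in a summand, and $g$ only changes the index of that summand. It follows that locally elementary homeomorphisms between open subsets of the spaces $Z_\alpha$ preserve rank and are closed under compositions and inverses. Moreover:
\begin{enumerate}[(Z2)]
\item a locally elementary map between open subsets of $Z_\alpha$ agrees with some $g\in\Gamma$ near any point of $C$ at which it is defined.
\end{enumerate}

\subsection{Manifolds}

\begin{definition}
A \textit{manifold} is a space with an atlas of charts onto open subsets of the spaces $Z_\alpha$ whose transition maps are locally elementary. An \textit{embedding} between manifolds is an injection which is locally elementary in charts, and an \textit{isomorphism} is a surjective embedding. A \textit{piece} from $Y$ to $Y'$ is an embedding of a compact open subset of $Y$ into $Y'$.
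\end{definition}

Points of a manifold have well defined ranks, and embeddings are continuous, open and rank preserving. The set $Y_{<\alpha}$ of points of rank less than $\alpha$ is open in $Y$, so a non-empty compact subset of $Y$ has a point of largest rank. By (Z1), each neighborhood of a point of rank $\alpha$ contains infinitely many points of each rank $\beta\le\alpha$.

\begin{lemma}\label{lemma:embed}
Let $A$ be a compact manifold all of whose points have rank at most $\alpha$. Then $A$ embeds into every manifold $Y$ which has a point of rank at least $\alpha$.
\end{lemma}
\begin{proof}
Assume first that $A=Z_\alpha$ and that $Y$ is an open subset of $Z_\alpha$ meeting $C$. Take disjoint open sets $W_0,W_1,W_2\subset Y$ meeting $C$, and split $C$ into non-empty clopen sets $A_0,A_1$. By Lemma \ref{lemma:group} there are $g_0,g_1\in\Gamma$ with $g_iA_i\subset W_i$. Choose disjoint clopen sets $B_i\supset A_i$ in $Z_\alpha$ with $g_iB_i\subset W_i$. The remaining set $Z_\alpha\setminus(B_0\cup B_1)$ is a compact subset of $U_\alpha$, so it meets finitely many summands. By (Z1) these can be sent to distinct summands contained in $W_2$.

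In general, $A$ is a disjoint union of finitely many, say $n$, compact open sets which embed into $Z_\alpha$. The manifold $Y$ contains $n$ disjoint open sets, each isomorphic to an open subset of $Z_\alpha$ meeting $C$. Apply the first case $n$ times.
\end{proof}

For $0<\lambda\le\w_1$, we call a manifold $Y$ \textit{$\lambda$-full} if $Y=Y_{<\lambda}$ and the complement of every compact subset of $Y$ has points of all ranks less than $\lambda$. For example, $U_\lambda$ is $\lambda$-full if $0<\lambda<\w_1$, and $Z_\alpha\setminus\{c\}$ is $(\alpha+1)$-full if $c\in C$.

\begin{lemma}\label{lemma:extend}
Let $Y'$ be $\lambda$-full, let $\sigma$ be a piece from $Y$ to $Y'$, and let $L\subset Y_{<\lambda}$ be compact and open. Then $\sigma$ extends to a piece with domain $\dom\sigma\cup L$. Consequently, any two $\sigma$-compact $\lambda$-full manifolds are isomorphic.
\end{lemma}
\begin{proof}
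Embed $L\setminus\dom\sigma$ into $Y'\setminus\ran\sigma$ by Lemma \ref{lemma:embed}. The last statement follows by going back and forth.
\end{proof}

\begin{lemma}\label{lemma:X}
For every thin-tall space $T$ there are an $\w_1$-full manifold $X$, with $X_{<\alpha}$ $\sigma$-compact for all $\alpha<\w_1$, and a continuous surjection $\varphi\colon X^+\to T^+$ such that $\varphi^{-1}(\infty)=\{\infty\}$.
\end{lemma}
\begin{proof}
Let $X=T\times C$ as a set, and let $\varphi$ be the projection. By recursion on $\alpha$ we choose, for $p\in T_\alpha$, bijections $e_p\colon Z_\alpha\to\varphi^{-1}[N_p]$ with $e_p(c)=(p,c)$ for $c\in C$. We require that the charts $e_p^{-1}$, $p\in T_{<\alpha}$, make $\varphi^{-1}[T_{<\alpha}]$ a manifold on which $\varphi$ is continuous. Then the rank of $(p,c)$ is the level of $p$. Also, compact subsets of $T_{<\alpha}$ have compact preimages, since they are covered by finitely many sets $N_p$.

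There is nothing to choose for $\alpha=0$. Let $\alpha>0$ and $p\in T_\alpha$. The manifold $W=\varphi^{-1}[N_p\setminus\{p\}]$ is $\sigma$-compact, and it is $\alpha$-full because all lower levels accumulate at $p$. Let $e_p\uhr U_\alpha$ be an isomorphism onto $W$. Compact subsets of $N_p\setminus\{p\}$ have compact preimages in $W$, so $\varphi e_p$ is continuous. The range of $e_p$ meets the ranges of the other maps chosen so far only inside $\varphi^{-1}[T_{<\alpha}]$, so the transition maps have open domains and are locally elementary. The resulting space is Hausdorff: points in different fibers are separated by means of $\varphi$, and points in the same fiber lie in one chart. This completes the recursion.

Compact subsets of $X$ have bounded rank, so $X$ is $\w_1$-full. Finally, put $\varphi(\infty)=\infty$.
\end{proof}

\begin{remark}\label{remark:absolute}
In charts, a piece is a finite union of restrictions of elementary maps to clopen sets. So there are only countably many pieces from $Z_\alpha$ to $U_\beta$, or from $Z_\alpha$ to a manifold $X$ as in Lemma \ref{lemma:X}. Every embedding defined on an open subset of $Z_\alpha$ is a union of pieces.

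In a generic extension of the ground model $V$, we interpret $C$, $Z_\alpha$, $X^+$ and $T^+$ as the Stone spaces of their clopen algebras from $V$. The action of $\Gamma$, the map $\varphi$ and the pieces are interpreted by Stone duality, and other embeddings as unions of pieces. The first three spaces may acquire new points, but there are no new compact open sets and no new pieces. The action of $\Gamma$ is given by the same formula, so it stays free. Inclusions between compact open sets, coverings of them by compact open sets, and equations between pieces are absolute, so the properties established above persist. The space $T$ acquires no new points, since its compact open subsets are homeomorphic to ordinals and hence stay compact.
\end{remark}

\section{Trees of embeddings and homogeneous spaces\label{section:trees}}

In this section $X$ is a manifold as in Lemma \ref{lemma:X}, and we write $U_{\w_1}=X$. A \textit{segment} on $[\alpha,\beta)$, where $\alpha<\beta\le\w_1$, is a function $t\colon[\alpha,\beta)\to C$. Its restriction to a subinterval $[\alpha',\beta')$ is denoted by $t[\alpha',\beta')$.

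\begin{definition}\label{def:system}
A \textit{coherent system over $X$} assigns to every segment $t$ on $[\alpha,\beta)$ an embedding $j_t\colon Z_\alpha\setminus\{t(\alpha)\}\to U_\beta$ in such a way that:
\begin{enumerate}[(i)]
\item $j_t=j_{t[\gamma,\beta)}\,j_{t[\alpha,\gamma)}$ whenever $\alpha<\gamma<\beta$;
\item if $\beta=\alpha+1$, then $j_t$ is onto, and $j_sg=j_t$ whenever $g\in\Gamma$ and $s$ is the segment on $[\alpha,\beta)$ with $s(\alpha)=gt(\alpha)$;
\item if $\beta$ is a limit ordinal, then the ranges of the maps $j_{t[\gamma,\beta)}$, $\alpha\le\gamma<\beta$, cover $U_\beta$.
\end{enumerate}
We read $j_{t[\alpha,\alpha)}$ as the identity.
\end{definition}

Informally, we remove a point of $C$ from $Z_\alpha$, identify what is left with $U_{\alpha+1}$, and compactify it by a new copy of $C$. Repeating this $\w_1$ times, we must arrive at $X$ whichever points were removed.

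Since embeddings preserve rank, induction on $\beta$ using (i)--(iii) shows that for every segment $t$ on $[\alpha,\beta)$ we have
\begin{equation}\label{eq:range}
\ran j_t=(U_\beta)_{<\alpha+1}.
\end{equation}

\begin{proposition}\label{prop:space}
Assume that there is a coherent system over $X$. Then there is a zero-dimensional homogeneous compactum $K$ such that for every $x\in K$ some continuous surjection $\pi_x\colon K\to X^+$ satisfies $\pi_x^{-1}(\infty)=\{x\}$.
\end{proposition}
\begin{proof}
Let $K$ be the set of all segments on $[0,\w_1)$. For distinct $u,x\in K$ let $\Delta(u,x)$ be the first ordinal at which they differ. For $x\in K$ and $\beta<\w_1$ define $\pi_x^\beta\colon K\to Z_\beta$ by
\[\pi_x^\beta(u)=\begin{cases}u(\beta)&\text{if }u\uhr\beta=x\uhr\beta,\\ j_{x[\xi,\beta)}\big(u(\xi)\big)&\text{if }\xi=\Delta(u,x)<\beta.\end{cases}\]
This map depends only on $x\uhr\beta$. Define $\pi_x=\pi_x^{\w_1}\colon K\to X^+$ by the second line for $u\neq x$, and by $\pi_x(x)=\infty$. By \eqref{eq:range}, $\pi_x$ is onto.

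If $\alpha<\beta\le\w_1$, $z\in Z_\alpha\setminus\{x(\alpha)\}$ and $u\in K$, then
\begin{equation}\label{eq:pi}
\pi_x^\alpha(u)=z\iff\pi_x^\beta(u)=j_{x[\alpha,\beta)}(z).
\end{equation}
Indeed, if $u\uhr(\alpha+1)\ne x\uhr(\alpha+1)$, then $\pi_x^\beta(u)=j_{x[\alpha,\beta)}(\pi_x^\alpha(u))$ by (i). Otherwise $\pi_x^\alpha(u)=x(\alpha)$, while $\pi_x^\beta(u)$ is $\infty$ or has rank greater than $\alpha$, so both sides are false.

Give $K$ the weakest topology in which all the maps $\pi_x^\beta$ with $\beta<\w_1$ are continuous. These maps separate points, so $K$ is Hausdorff and zero-dimensional. By \eqref{eq:range} and \eqref{eq:pi}, for $0<\beta\le\w_1$ we have:
\begin{itemize}
\item[($*$)] the preimages under $\pi_x^\beta$ of compact open subsets of $U_\beta$ are exactly the preimages under the maps $\pi_x^\alpha$, $\alpha<\beta$, of compact open subsets of $Z_\alpha\setminus\{x(\alpha)\}$.
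\end{itemize}
In particular, $\pi_x$ is continuous.

\medskip

\noindent\textbf{Convergence.} We claim that for a filter $\F$ on $K$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\F$ converges to $x$;
\item $\pi_x^\alpha(\F)$ converges to $x(\alpha)$ for every $\alpha<\w_1$;
\item $\pi_x(\F)$ converges to $\infty$.
\end{enumerate}
Clearly (a) implies (b), and (b) is equivalent to (c) by ($*$). Assume (b), and let $y\in K$ and $\beta<\w_1$. We check that $\pi_y^\beta(\F)$ converges to $\pi_y^\beta(x)$. This is part of (b) if $y\uhr\beta=x\uhr\beta$. Otherwise let $\alpha=\Delta(x,y)$. By \eqref{eq:pi}, we have $\pi_y^\beta=j_{y[\alpha,\beta)}\pi_x^\alpha$ on the set where $\pi_x^\alpha\neq y(\alpha)$. This set contains $x$ and belongs to $\F$, and $j_{y[\alpha,\beta)}$ is continuous at $x(\alpha)$. The claim follows.

\medskip

\noindent\textbf{Compactness.} Given an ultrafilter $\F$, define $x(\beta)$ recursively as the limit of $\pi_x^\beta(\F)$ in $Z_\beta$. This limit belongs to $C$. Otherwise $\F$ would contain the preimage of a compact open subset of $U_\beta$, and by ($*$) this would contradict the choice of $x(\alpha)$ for some $\alpha<\beta$. So $x\in K$, and $\F$ converges to $x$ by (b).

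\medskip

\noindent\textbf{Homogeneity.} Fix $x,y\in K$ and put $h(x)=y$. Let $u\neq x$ and $\xi=\Delta(u,x)$. The point $\pi_x(u)$ has rank $\xi$, and $j_{y[\xi,\w_1)}$ maps $C\setminus\{y(\xi)\}$ bijectively onto the set of points of rank $\xi$ in $X$. Hence there is a unique $v\in K$ such that
\[\Delta(v,y)=\xi,\qquad\pi_y(v)=\pi_x(u),\qquad v[\xi+1,\w_1)=u[\xi+1,\w_1).\]
Put $h(u)=v$. Exchanging $x$ and $y$ gives the inverse of $h$, so it suffices to prove that $h$ is continuous. Since $\pi_yh=\pi_x$, it is continuous at $x$ by (c).

Let $u,v,\xi$ be as above. By \eqref{eq:range}, the map $j_{y[\xi,\w_1)}^{-1}j_{x[\xi,\w_1)}$ is an isomorphism of $Z_\xi\setminus\{x(\xi)\}$ onto $Z_\xi\setminus\{y(\xi)\}$, and it sends $u(\xi)$ to $v(\xi)$. By (Z2) it agrees with some $g\in\Gamma$ on an open neighborhood $O$ of $u(\xi)$ contained in its domain. We show that $\pi_vh=\pi_u$ on the neighborhood $(\pi_x^\xi)^{-1}[O]$ of $u$. By (c), this gives continuity at $u$.

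Let $w\in K$ and suppose that $z=\pi_x^\xi(w)=\pi_u^\xi(w)$ lies in $O$. From $\pi_yh=\pi_x$ and \eqref{eq:pi} we get $\pi_v^\xi(h(w))=\pi_y^\xi(h(w))=gz$. If $z\neq u(\xi)$, then $gz\neq v(\xi)$, and \eqref{eq:pi}, (i) and (ii) give
\[\pi_v(h(w))=j_{v[\xi,\w_1)}(gz)=j_{u[\xi,\w_1)}(z)=\pi_u(w).\]
If $z=u(\xi)$, then on $[0,\xi]$ the point $w$ agrees with $u$, and $h(w)$ agrees with $v$. Above $\xi$, the point $h(w)$ agrees with $w$, and $v$ agrees with $u$. So $\pi_v(h(w))=\pi_u(w)$ directly from the definition.
\end{proof}

\section{Auxiliary results on the forcing\label{section:aux}}

In $V$, let $\kappa=2^{\w_1}$. Up to homeomorphism there are at most $\kappa$ thin-tall spaces. Choose for each of them a manifold as in Lemma \ref{lemma:X}, and let $\mathcal X$ be the set of these manifolds. We add coherent systems over all members of $\mathcal X$ at once. For this purpose every segment now carries a \textit{label} $X\in\mathcal X$, which is inherited by its restrictions, and $U_{\w_1}$ means the label of the segment in question.

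Two segments $s,t$ with the same label and the same right endpoint $\beta$ are \textit{equivalent} if either $\beta=\gamma+1$ and $s(\gamma)\in\Gamma t(\gamma)$, or $\beta$ is a limit ordinal and $s,t$ agree on some interval $[\gamma,\beta)$ with $\gamma<\beta$.

\subsection{The iteration}

We define a finite support iteration $\la\IP_\eta,\dot\IQ_\eta\colon\eta<\kappa\ra$ with limit $\IP_\kappa$. At stage $\eta$ we are given, in $V$, an ordinal $0<\lambda_\eta\le\w_1$, a label, and a $\IP_\eta$-name for a segment $t_\eta$ on $[0,\lambda_\eta)$ with this label. These data are arbitrary until the proof of Theorem \ref{theorem:main}. We omit dots over names, and write $G_\eta$ for the generic filter on $\IP_\eta$.

The following two notions are defined by simultaneous recursion.
\begin{itemize}
\item A segment $t$ on $[\alpha,\beta)$ is \textit{ready at $\zeta$} if for every $\gamma\in(\alpha,\beta]$ there is an active stage $\eta<\zeta$ such that $t[\alpha,\gamma)$ is equivalent to $t_\eta$.
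\item A stage $\eta$ is \textit{active} if all the segments $t_\eta[0,\gamma)$, $0<\gamma<\lambda_\eta$, are ready at $\eta$, but $t_\eta$ is not.
\end{itemize}
Whether $\eta$ is active is decided in $V[G_\eta]$. Restrictions of ready segments are ready, and the segments of distinct active stages are inequivalent.

An active stage $\eta$ will add embeddings $J_{\eta,\alpha}\colon Z_\alpha\setminus\{t_\eta(\alpha)\}\to U_{\lambda_\eta}$, $\alpha<\lambda_\eta$, whose ranges cover $U_{\lambda_\eta}$ and which satisfy
\begin{equation}\label{eq:J}
J_{\eta,\alpha}=J_{\eta,\gamma}\,j_{t_\eta[\alpha,\gamma)}\qquad(\alpha\le\gamma<\lambda_\eta).
\end{equation}
Here $j_t$ is defined for ready segments $t$ on $[\alpha,\beta)$ by recursion on $\beta$, as follows. Let $\eta$ be the active stage such that $t_\eta$ is equivalent to $t$. If $\beta=\gamma+1$, let $g\in\Gamma$ satisfy $gt(\gamma)=t_\eta(\gamma)$; it is unique since the action is free. If $\beta$ is a limit ordinal, let $g=1$ and take $\gamma\in[\alpha,\beta)$ such that $t$ and $t_\eta$ agree on $[\gamma,\beta)$. In both cases put
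\begin{equation}\label{eq:j}
j_t=J_{\eta,\gamma}\,g\,j_{t[\alpha,\gamma)}.
\end{equation}
By \eqref{eq:J} and induction on $\beta$, the choice of $\gamma$ in the limit case does not matter and Definition \ref{def:system}(i) holds for ready segments. Conditions (ii) and (iii) follow from \eqref{eq:j} and the fact that the ranges of the maps $J_{\eta,\alpha}$ increase with $\alpha$ and cover $U_{\lambda_\eta}$. Note that $j_{t_\eta[\alpha,\lambda_\eta)}=J_{\eta,\alpha}$, and that $j_t$ does not change at later stages.

If $\eta$ is not active, then $\IQ_\eta$ is trivial. If it is active, then $\IQ_\eta$ consists of all pairs $(\alpha,\sigma)$ such that $\alpha<\lambda_\eta$, $\sigma$ is a piece from $Z_\alpha$ to $U_{\lambda_\eta}$, and $t_\eta(\alpha)\notin\dom\sigma$. The order is
\[(\beta,\tau)\le(\alpha,\sigma)\iff\alpha\le\beta\ \text{ and }\ \sigma\subset\tau\,j_{t_\eta[\alpha,\beta)}.\]
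The first coordinate of $(\alpha,\sigma)$ can be raised to any larger $\beta<\lambda_\eta$ by passing to $\big(\beta,\sigma j_{t_\eta[\alpha,\beta)}^{-1}\big)$. By Lemma \ref{lemma:extend}, any compact open subset of $Z_\alpha\setminus\{t_\eta(\alpha)\}$ can be added to the domain of $\sigma$. By the same lemma applied to $\sigma^{-1}$, any compact open subset of $(U_{\lambda_\eta})_{<\alpha+1}$ can be added to its range. So the maps
\[J_{\eta,\alpha}=\bigcup\big\{\sigma\colon(\alpha,\sigma)\text{ belongs to the generic filter on }\IQ_\eta\big\}\]
have the promised properties.

Since no new pieces appear, we may pass to a dense set and assume that a condition $p\in\IP_\zeta$ is a function with finite domain contained in $\zeta$ such that, for $\eta\in\dom p$, the value $p(\eta)=(\alpha^p_\eta,\sigma^p_\eta)$ is in $V$, and $p\uhr\eta$ forces that $\eta$ is active and $p(\eta)\in\IQ_\eta$. We shall use the standard fact that if $p$ forces a statement about $V[G_\eta]$, then so does $p\uhr\eta$.

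\subsection{Words and normal conditions}

The names $t_\eta$ may depend on earlier stages in an arbitrary way. The next two lemmas describe extensions of a condition which need no further information about these names.

\begin{lemma}\label{lemma:enlarge}
Let $p$ be a condition and $p(\eta)=(\alpha,\sigma)$. Let $L\subset U_\alpha$ and $L'\subset(U_{\lambda_\eta})_{<\alpha}$ be compact and open. Then there is a piece $\sigma'\supset\sigma$ such that $L\subset\dom\sigma'$, $L'\subset\ran\sigma'$, and $p\uhr\eta\forces(\alpha,\sigma')\in\IQ_\eta$.
\end{lemma}
\begin{proof}
Add $L$ to the domain by Lemma \ref{lemma:extend}, obtaining a piece $\sigma_1$. Its domain does not contain $C$, since $t_\eta(\alpha)$ is forced to lie outside it. By Lemma \ref{lemma:embed}, the set $L'\setminus\ran\sigma_1$ embeds into $Z_\alpha\setminus\dom\sigma_1$. Add the inverse of this embedding to $\sigma_1$. All points added to the domain have rank less than $\alpha$, so $C\cap\dom\sigma'=C\cap\dom\sigma$.
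\end{proof}

Let $\alpha\le\beta<\w_1$. A \textit{word from $\alpha$ to $\beta$} is an expression
\[w=J_{\eta_n,\alpha_n}g_n\cdots J_{\eta_1,\alpha_1}g_1,\]
where $g_i\in\Gamma$, $\alpha=\alpha_1<\dots<\alpha_{n+1}=\beta$ and $\lambda_{\eta_i}=\alpha_{i+1}$. If the stages $\eta_i$ are active, it defines an embedding $U_\alpha\to U_\beta$, which we also denote by $w$. The empty word defines the identity. We call $w$ a \textit{$p$-word} if $\eta_i\in\dom p$ and $\alpha_i=\alpha^p_{\eta_i}$ for all $i\le n$. Repeated use of \eqref{eq:j}, which stops because the right endpoints decrease, shows that for every segment $t$ on $[\alpha,\beta)$ ready at $\zeta$, the map $j_t\uhr U_\alpha$ is given by a word in active stages below $\zeta$.

\begin{lemma}\label{lemma:word}
Let $w$ be a $p$-word from $\delta$ to $\beta$, and let $L\subset U_\delta$ and $L'\subset(U_\beta)_{<\delta}$ be compact and open. Then there are $p'\le p$ and a piece $k$ from $U_\delta$ to $U_\beta$ such that $L\subset\dom k$, $L'\subset\ran k$ and $p'\forces k\subset w$. The condition $p'$ arises from $p$ only by enlarging some pieces $\sigma^p_\eta$ with $\delta<\lambda_\eta<\w_1$.
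\end{lemma}
\begin{proof}
Follow $L$ forward through the letters of $w$, using Lemma \ref{lemma:enlarge} to put its current image into the domain of the piece at $\eta_i$. Then follow $L'$ backward, putting its current preimage into the range of that piece. The lemma applies because all points involved have rank less than $\delta\le\alpha_i$. Let $k$ be the restriction of $\sigma^{p'}_{\eta_n}g_n\cdots\sigma^{p'}_{\eta_1}g_1$ to the union of $L$ and the preimage of $L'$.
\end{proof}

\begin{definition}\label{def:normal}
Let $\delta$ be a countable limit ordinal. A condition $p$ is \textit{$\delta$-normal} if for every $\xi\in\dom p$ with $\lambda_\xi=\w_1$ the following hold:
\begin{enumerate}[(a)]
\item $\alpha^p_\xi\ge\delta$;
\item there is $\eta(\xi)\in\xi\cap\dom p$, with $\lambda_{\eta(\xi)}=\delta$ and with the same label as $\xi$, such that $p\uhr\xi$ forces that $t_\xi$ and $t_{\eta(\xi)}$ agree on $\big[\alpha^p_{\eta(\xi)},\delta\big)$;
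\item there is a $(p\uhr\xi)$-word $w_\xi$ from $\delta$ to $\alpha^p_\xi$ such that $p\uhr\xi$ forces that $j_{t_\xi[\delta,\alpha^p_\xi)}\uhr U_\delta=w_\xi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:normal}
For every $\zeta\le\kappa$, the $\delta$-normal conditions are dense in $\IP_\zeta$.
\end{lemma}
\begin{proof}
We prove a stronger statement by induction on $\zeta$. Let $p\in\IP_\zeta$, and let finitely many $\IP_\zeta$-names for segments be given, each on a specified interval with countable right endpoint, and each forced by $p$ to be ready at $\zeta$. We claim that there is a $\delta$-normal $p'\le p$ such that, for each given segment $s$ on $[\alpha,\beta)$, the condition $p'$ forces $j_s\uhr U_\alpha$ to equal a specified $p'$-word.

Extend $p$ so that it decides a word for each given segment, and so that all stages occurring in these words belong to $\dom p$. If $\dom p$ is empty, we are done. Otherwise let $\eta=\max\dom p$. Without adding coordinates above $\eta$, extend $p$ as follows.
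\begin{itemize}
\item If $\lambda_\eta<\w_1$, arrange that $\alpha^p_\eta\ge\gamma$ for every letter $J_{\eta,\gamma}$ in the words.
\item If $\lambda_\eta=\w_1$, then $\eta$ occurs in no word. Arrange that (a) and (b) hold for $\xi=\eta$. This is possible since $t_\eta[0,\delta)$ is forced to be ready at $\eta$. Both properties persist when $p\uhr\eta$ is extended further.
\end{itemize}
Now consider the following $\IP_\eta$-names, omitting those whose interval is empty:
\begin{itemize}
\item $t_\eta[\gamma,\alpha^p_\eta)$, for every letter $J_{\eta,\gamma}$ in the words;
\item $t_\nu[\gamma,\lambda_\nu)$, for every letter $J_{\nu,\gamma}$ in the words with $\nu<\eta$;
\item $t_\eta[\delta,\alpha^p_\eta)$, if $\lambda_\eta=\w_1$.
\end{itemize}
The condition $p\uhr\eta$ forces all of them to be ready at $\eta$. Apply the inductive hypothesis to get $p''\le p\uhr\eta$ in $\IP_\eta$, and put $p'=p''\cup\{(\eta,p(\eta))\}$. Then $p'$ is $\delta$-normal. By \eqref{eq:J} and the equality $J_{\nu,\gamma}=j_{t_\nu[\gamma,\lambda_\nu)}$, every letter $J_{\nu,\gamma}$, $\nu\le\eta$, of the original words is forced by $p'$ to agree on $U_\gamma$ with a $p'$-word. Substituting these words and multiplying adjacent group elements completes the proof.
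\end{proof}

\section{Main result\label{section:main}}

The heart of the proof is the following amalgamation property, a form of strong properness in the sense of Mitchell \cite{Mit05}. A condition $p$ may contain information about a stage $\xi\in M$ which the model $M$ cannot see. We shall reconcile this information with any decision made in $M$ by adjusting the stage $\eta(\xi)$, which lies outside $M$.

\begin{proposition}\label{prop:reduction}
Let $\zeta\le\kappa$, let $\theta$ be a sufficiently large regular cardinal, and let $M$ be a countable elementary submodel of $H(\theta)$ containing $\zeta$ and the iteration up to $\zeta$ with all its parameters. Then for every $p\in\IP_\zeta$ there is $r\in\IP_\zeta\cap M$ such that every $q\in\IP_\zeta\cap M$ with $q\le r$ is compatible with $p$. In particular, $\IP_\zeta$ is ccc.
\end{proposition}
\begin{proof}
The last assertion follows from the first. Indeed, let $D\in M$ be a maximal antichain. Given $p$, the corresponding $r$ has a common extension in $M$ with a member of $D\cap M$. So $D\cap M$ is predense, and $D\subset M$.

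We argue by induction on $\zeta$, and thus assume that $\IP_\xi$ is ccc for $\xi<\zeta$. Let $\delta=M\cap\w_1$. Note that no stage $\eta$ with $\delta\le\lambda_\eta<\w_1$ belongs to $M$. By Lemma \ref{lemma:normal} we may assume that $p$ is $\delta$-normal. Put
\[E=\{\xi\in M\cap\dom p\colon\lambda_\xi=\w_1\}.\]
For $\xi\in E$ fix $\eta(\xi)$ and $w_\xi$ as in Definition \ref{def:normal}, and write
\[p(\xi)=(\beta_\xi,\sigma_\xi),\qquad p(\eta(\xi))=(\gamma_\xi,\rho_\xi),\]
so that $\gamma_\xi<\delta\le\beta_\xi$.

\medskip

\noindent\textbf{Step 1. The stages $\eta(\xi)$, $\xi\in E$, are distinct.} Suppose that $\xi'<\xi$ are in $E$ and $\eta(\xi')=\eta(\xi)$. Then $\xi'$ and $\xi$ have the same label, and $p\uhr\xi$ forces that $t_{\xi'}$ and $t_\xi$ agree on $[\gamma_\xi,\delta)$. It also forces both stages to be active, and hence $t_{\xi'}$ and $t_\xi$ to differ cofinally often in $\w_1$. Consider the least ordinal $\ge\gamma_\xi$ at which they differ, taken to be $0$ if there is none. It has a $\IP_\xi$-name in $M$. Since $\IP_\xi$ is ccc, all possible values of this name are less than $\delta$, a contradiction.

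\medskip

\noindent\textbf{Step 2. The choice of $r$.} For each $\xi\in E$, use Lemma \ref{lemma:word} to arrange that $p\uhr\xi\forces k_\xi\subset w_\xi$ for a piece $k_\xi$ with domain $\ran\rho_\xi$. Then use Lemma \ref{lemma:enlarge} to arrange that $\ran k_\xi\subset\dom\sigma_\xi$. These extensions do not change $\dom p$, the ordinals $\alpha^p_\eta$ or the pieces $\rho_\xi$, so $p$ stays $\delta$-normal with the same witnesses. Put
\[\tau_\xi=\sigma_\xi k_\xi\rho_\xi.\]
By normality, $p\uhr\xi$ forces that $t_\xi(\gamma_\xi)\notin\dom\rho_\xi$ and that
\begin{equation}\label{eq:factor}
j_{t_\xi[\alpha,\beta_\xi)}=w_\xi\,J_{\eta(\xi),\alpha}\qquad(\gamma_\xi\le\alpha<\delta).
\end{equation}
Hence it forces that $(\gamma_\xi,\tau_\xi)\in\IQ_\xi$ and $p(\xi)\le(\gamma_\xi,\tau_\xi)$.

Define $\bar p$ on $M\cap\dom p$ by $\bar p(\xi)=(\gamma_\xi,\tau_\xi)$ for $\xi\in E$, and $\bar p(\nu)=p(\nu)$ for $\nu\notin E$. The first coordinates of all these pairs are less than $\delta$. So, by Remark \ref{remark:absolute}, their second coordinates lie in countable sets belonging to $M$, and $\bar p\in M$. The condition $p$ witnesses that there is $r\in\IP_\zeta$ with $\dom\bar p\subset\dom r$ such that
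\[r\uhr\nu\forces\bar p(\nu)\in\IQ_\nu\text{ and }r(\nu)\le\bar p(\nu)\qquad(\nu\in\dom\bar p).\]
By elementarity we may choose such an $r$ in $M$.

\medskip

\noindent\textbf{Step 3. Amalgamation.} Let $q\le r$ belong to $M$. Then $\dom q\subset M$. We go through the finite set $\dom p\cup\dom q$ in increasing order. On reaching $\nu$, we shall have a condition $s\in\IP_\nu$ below $p\uhr\nu$ and $q\uhr\nu$ such that:
\begin{enumerate}[(A)]
\item $\alpha^s_\eta=\alpha^p_\eta$ for all $\eta\in\nu\cap\dom p$ with $\delta<\lambda_\eta<\w_1$;
\item $s(\eta(\xi))=p(\eta(\xi))$ for all $\xi\in E$ with $\eta(\xi)<\nu\le\xi$.
\end{enumerate}
We start with $s=\emptyset$. If $\nu\notin\dom q$, put $s(\nu)=p(\nu)$. If $\nu\in\dom q\setminus E$, put $s(\nu)=q(\nu)$. In the latter case, if $\nu\in\dom p$, then $\bar p(\nu)=p(\nu)$, so $q\uhr\nu\forces q(\nu)\le p(\nu)$. Both cases preserve (A) and (B).

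It remains to deal with $\nu=\xi\in E$. Write $\eta,w,\beta,\sigma,\gamma,\rho$ for $\eta(\xi),w_\xi,\beta_\xi,\sigma_\xi,\gamma_\xi,\rho_\xi$, and let $q(\xi)=(\alpha,\tau)$. Then $\gamma\le\alpha<\delta$, and all points of $\ran\tau$ have rank less than $\delta$. By Lemma \ref{lemma:enlarge}, there is $\sigma'\supset\sigma$ such that $\ran\tau\subset\ran\sigma'$ and $p\uhr\xi\forces(\beta,\sigma')\in\IQ_\xi$. By (A), $w$ is an $s$-word. So Lemma \ref{lemma:word} lets us extend $s$, keeping (A) and (B), to force $k\subset w$ for some piece $k$ whose range contains $(\sigma')^{-1}[\ran\tau]$. Put
\[\rho'=k^{-1}(\sigma')^{-1}\tau.\]
This is a piece from $Z_\alpha$ to $U_\delta$ with the same domain as $\tau$. We claim that
\begin{equation}\label{eq:key}
s\forces(\alpha,\rho')\in\IQ_\eta\text{ and }(\alpha,\rho')\le(\gamma,\rho).
\end{equation}

Work in an extension by a generic filter containing $s$. The segments $t_\eta$ and $t_\xi$ agree on $[\gamma,\delta)$, so $t_\eta(\alpha)=t_\xi(\alpha)\notin\dom\tau$, which gives the first part of \eqref{eq:key}. Let $j=j_{t_\eta[\gamma,\alpha)}=j_{t_\xi[\gamma,\alpha)}$ and $z\in\dom\rho$. Since $q(\xi)\le(\gamma,\tau_\xi)$, we have
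\[\tau j(z)=\tau_\xi(z)=\sigma'w\rho(z).\]
On the other hand, $\tau j(z)=\sigma'w\rho'j(z)$ by the definition of $\rho'$. As $\sigma'$ and $w$ are injective, $\rho'j(z)=\rho(z)$. This proves \eqref{eq:key}.

The statement forced in \eqref{eq:key} is about $V[G_\eta]$, so it is forced by $s\uhr\eta$. By (B) we have $s(\eta)=(\gamma,\rho)$. Hence replacing $s(\eta)$ by $(\alpha,\rho')$ yields a stronger condition, which we again call $s$. By \eqref{eq:factor} it forces that
\[\sigma'j_{t_\xi[\alpha,\beta)}=\sigma'wJ_{\eta,\alpha}\supset\sigma'k\rho'=\tau.\]
Thus it forces $(\beta,\sigma')$ to extend both $p(\xi)$ and $q(\xi)$, and we put $s(\xi)=(\beta,\sigma')$. Property (A) still holds, and by Step 1 so does (B) for the later members of $E$.

At the end of the process, $s$ extends both $p$ and $q$.
\end{proof}

We record the counterpart of \cite[Lemma 4.2]{SZ19} for our iteration.

\begin{corollary}\label{cor:branch}
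Let $M$ be as above, with $\zeta=\kappa$. Let $\la q_n\colon n\in\w\ra\in V$ be a sequence in $\IP_\kappa\cap M$ such that every $r\in\IP_\kappa\cap M$ is extended by $q_n$ for infinitely many $n$. Then the set $\{n\colon q_n\in G\}$ is infinite for every generic filter $G\subset\IP_\kappa$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:reduction}, each of the sets $\{q_n\colon n\ge m\}$ is predense.
\end{proof}

\begin{theorem}\label{theorem:main}
There is a ccc forcing $\IP\in V$ of size at most $2^{\w_1}$ such that the following holds in every $\IP$-generic extension $V[G]$. For every thin-tall space $T\in V$ there is a zero-dimensional homogeneous compactum $K_T$ such that for each $x\in K_T$ some continuous surjection $\varphi_x\colon K_T\to T^+$ satisfies $\varphi_x^{-1}(\infty)=\{x\}$.
\end{theorem}
\begin{proof}
We take $\IP=\IP_\kappa$ for a suitable choice of the names $t_\eta$. Each $\IP_\zeta$ is ccc and has size at most $\kappa$, and $\kappa^{\w_1}=\kappa$. So there are at most $\kappa$ nice $\IP_\zeta$-names for segments with a given label and a given domain $[0,\lambda)$. By the usual bookkeeping we arrange that every such name, for every $\zeta<\kappa$, every label and every $\lambda$, is used as $t_\eta$ at unboundedly many stages $\eta$.

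Work in $V[G]$. We show by induction on $\lambda\le\w_1$ that every labeled segment $t$ on $[0,\lambda)$ is ready at some stage below $\kappa$. Since $\operatorname{cf}(\kappa)>\w_1$, there is $\zeta<\kappa$ such that $t\in V[G_\zeta]$ and all proper initial parts of $t$ are ready at $\zeta$. Take $\eta\ge\zeta$ with $t_\eta=t$. Either $t$ is ready at $\eta$, or $\eta$ is active. In both cases $t$ is ready at $\eta+1$.

Every segment is a restriction of one starting at $0$. Hence \eqref{eq:j} defines a coherent system over each $X\in\mathcal X$. Given $T$, let $X\in\mathcal X$ and $\varphi$ be as in Lemma \ref{lemma:X}. Let $K_T$ be the space from Proposition \ref{prop:space}, and put $\varphi_x=\varphi\pi_x$.
\end{proof}

\section{Consequences\label{section:consequences}}

From now on $\IP$ is the forcing constructed in the proof of Theorem \ref{theorem:main}, and $G$ is $\IP$-generic over $V$. Local properties pass between $T^+$ and $K_T$ by the following observation.

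\begin{lemma}\label{lemma:transfer}
Let $\psi\colon K\to Y$ be a continuous surjection between compacta, and let $\psi^{-1}(y)=\{x\}$. Then $x$ and $y$ have the same character, and $K$ is Fr\'echet--Urysohn at $x$ if and only if $Y$ is Fr\'echet--Urysohn at $y$.
\end{lemma}
\begin{proof}
As $\psi$ is closed, the preimages of neighborhoods of $y$ form a base at $x$. So $x\in\overline A$ if and only if $y\in\overline{\psi[A]}$, and a sequence converges to $x$ if and only if its image converges to $y$. Since $\psi$ is onto, both statements follow.
\end{proof}

In particular, every point of every space $K_T$ has character $\w_1$.

\subsection{Continuous images of first countable compacta}

Our first thin-tall space is obtained by refining the topology of a set of reals, as in Juh\'asz, Kunen and Rudin \cite{JKR76}. No additional axiom is needed. The points $p_\alpha$ will be used only in the next subsection.

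\begin{lemma}\label{lemma:S}
There is a thin-tall space $S\subset C$ whose topology refines the one inherited from $C$. Moreover, there are points $p_\alpha\in S_\alpha$, $\alpha<\w_1$, such that every $p\in S$ has a compact open neighborhood $N_p$ for which $N_p\setminus\{p\}$ contains no $p_\alpha$.
\end{lemma}
\begin{proof}
Choose pairwise disjoint countable dense sets $S_\alpha\subset C$ and points $p_\alpha\in S_\alpha$ for $\alpha<\w_1$. Let $S=\bigcup_\alpha S_\alpha$. The points $p\in S_0$ are isolated, with $N_p=\{p\}$.

Let $\alpha>0$ and $p\in S_\alpha$. Choose distinct points $q_n\in\bigcup_{\beta<\alpha}(S_\beta\setminus\{p_\beta\})$ which converge to $p$ in $C$, with infinitely many of them in each $S_\beta$, $\beta<\alpha$. Take pairwise disjoint clopen sets $O_n\ni q_n$ of $C$ which omit $p$ and whose diameters tend to $0$. Declare the sets
\[\{p\}\cup\bigcup_{n\ge m}(N_{q_n}\cap O_n),\qquad m\in\w,\]
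to be a base at $p$, and let $N_p$ be the one with $m=0$. By induction, these sets are compact and open, the topology refines that of $C$, and $N_p\setminus\{p\}$ contains no $p_\beta$. Every neighborhood of $p$ meets each $S_\beta$, $\beta<\alpha$, and $N_p\setminus\{p\}\subset\bigcup_{\beta<\alpha}S_\beta$. Hence the sets $S_\alpha$ are the Cantor--Bendixson levels of $S$.
\end{proof}

Fix such a space $S$ in $V$.

\begin{theorem}\label{theorem:image}
In $V[G]$, the homogeneous compactum $K_S$ is a continuous image of a first countable compactum. In particular it is Fr\'echet--Urysohn, although each of its points has character $\w_1$.
\end{theorem}
\begin{proof}
Write $K=K_S$. For $x\in K$, let $f_x\colon K\setminus\{x\}\to C$ be the restriction of $\varphi_x$ followed by the inclusion of $S$ into $C$. This map is continuous. Each of its fibers is empty or is a fiber of $\varphi_x$, so it is closed in $K$. Consider the resolution of $K$ by these maps:
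\[R=\big\{(u,r)\in K\times C^K\colon r(x)=f_x(u)\text{ for all }x\neq u\big\}.\]
The set $R$ is closed in the product, hence compact, and it projects onto $K$.

Fix $(u,r)\in R$ and let $F=f_u^{-1}(r(u))$. The set
\[\big\{(v,s)\in R\colon s(u)=r(u)\text{ and }v\notin F\big\}\]
is a $G_\delta$ subset of $R$ containing $(u,r)$. Let $(v,s)$ belong to it. If $v\neq u$, then $f_u(v)=s(u)=r(u)$, contrary to $v\notin F$. So $v=u$, and then $s=r$. Thus every point of $R$ is a $G_\delta$ set, and $R$ is first countable. Finally, closed continuous maps preserve the Fr\'echet--Urysohn property.
\end{proof}

Together with Arhangel'skii's theorem \cite{Arh70}, this settles his problem.

\begin{corollary}\label{cor:independent}
Each of the following statements is independent of ZFC:
\begin{enumerate}
\item every homogeneous sequential compactum is first countable;
\item every homogeneous Fr\'echet--Urysohn compactum is first countable;
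\item every homogeneous continuous image of a first countable compactum is first countable.
\end{enumerate}
All three hold if $\cc<2^{\w_1}$, and every model of ZFC has a ccc extension in which all three fail.
\end{corollary}

The three statements also follow from the Proper Forcing Axiom \cite{Dow88}. The proof of Proposition \ref{prop:reduction} does not allow arbitrary ccc posets to be inserted into the iteration, which leaves the following question.

\begin{question}
Does $\mathrm{MA}+\neg\mathrm{CH}$ imply that every homogeneous sequential compactum is first countable?
\end{question}

\subsection{Products of Fr\'echet--Urysohn compacta}

Simon \cite{Sim80} obtained a Fr\'echet--Urysohn compactum whose square is not Fr\'echet--Urysohn by splitting a maximal almost disjoint family into two nowhere maximal parts. To get a homogeneous example we need such a splitting in $V$ which survives in $V[G]$. For this we use a two-part version of the families shown to be Cohen-indestructible by Kurili\'c \cite{Kur01} and by Hru\v{s}\'ak and Garc\'{\i}a Ferreira \cite{HG03}.

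Given an almost disjoint family $\A\subset[\w]^\w$, call $B\subset\w$ \textit{$\A$-positive} if it is not almost contained in a finite union of members of $\A$. If $\A$ is infinite, then $\w$ is $\A$-positive.

\begin{lemma}\label{lemma:ad}
Assume that CH holds in $V$. Then $V$ contains an almost disjoint family $\A=\A_0\sqcup\A_1$, with $|\A_0|=|\A_1|=\w_1$, such that every $\A$-positive set in $V[G]$ has infinite intersection with a member of $\A_0$ and with a member of $\A_1$.
\end{lemma}
\begin{proof}
We work in $V$. Begin by putting into $\A_0$ a partition of $\w$ into infinitely many infinite sets. List in order type $\w_1$ all pairs consisting of a sequence $\la B_n\colon n\in\w\ra$ of subsets of $\w$ and an index $i<2$, each pair appearing uncountably often. At each step, let $\{A_m\colon m\in\w\}$ be the family built so far. If all the current sets $B_n$ are positive with respect to it, choose $k_0<k_1<\dots$ such that $k_m\notin A_0\cup\dots\cup A_m$ and each $B_n$ contains infinitely many $k_m$, and add $\{k_m\colon m\in\w\}$ to $\A_i$. Both resulting families have size $\w_1$. Moreover, for each $i<2$ and any countably many $\A$-positive sets, some member of $\A_i$ has infinite intersection with all of them.

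Let $\dot B$ be a name forced to be $\A$-positive, and let $i<2$. Take $M$ as in Corollary \ref{cor:branch} with $\dot B\in M$. For $r\in\IP\cap M$ the set
\[B_r=\{k\in\w\colon q\forces k\in\dot B\text{ for some }q\le r\}\]
is $\A$-positive, because $r\forces\dot B\subset B_r$. Choose $A\in\A_i$ which has infinite intersection with every $B_r$. Enumerate $\IP\cap M$ as $\la r_n\colon n\in\w\ra$, with each condition repeated infinitely often. Pick $k_n\in A\cap B_{r_n}$ with $k_n\ge n$ and, by elementarity, $q_n\le r_n$ in $M$ such that $q_n\forces k_n\in\dot B$. By Corollary \ref{cor:branch}, we have $q_n\in G$ for infinitely many $n$. Hence $A\cap\dot B^G$ is infinite.
\end{proof}

\begin{theorem}\label{theorem:square}
Assume that CH holds in $V$. Then in $V[G]$ there is a homogeneous Fr\'echet--Urysohn compactum whose square is not Fr\'echet--Urysohn.
\end{theorem}
\begin{proof}
In $V$, take $\A_0$ and $\A_1$ from Lemma \ref{lemma:ad} and enumerate them without repetitions as $\A_i=\{A^i_\alpha\colon0<\alpha<\w_1\}$. Topologize $T^i=S\sqcup\w$ as follows. Points of $\w$ are isolated. For $\alpha>0$, the basic neighborhoods of $p_\alpha$ are the sets $N\cup(A^i_\alpha\setminus m)$, where $m\in\w$ and $N\subset N_{p_\alpha}$ is a compact open neighborhood of $p_\alpha$ in $S$. Every other point $p\in S$ keeps its neighborhoods contained in $N_p$. By Lemma \ref{lemma:S} and almost disjointness, $T^i$ is a thin-tall space containing $S$ as a closed subspace. Let $T$ be the topological sum of $T^0$ and $T^1$. It is thin-tall as well.

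We now work in $V[G]$. By Lemma \ref{lemma:transfer}, applied to the maps $\varphi_x$ and $\varphi_x\times\varphi_x$, the space $K_T$ is as required once we show that $T^+$ is Fr\'echet--Urysohn at $\infty$ and $T^+\times T^+$ is not Fr\'echet--Urysohn at $(\infty,\infty)$.

Let $B\subset T$ and $\infty\in\overline B$. We may assume that $B$ lies in one of the copies of $S$ or in one of the copies of $\w$. In the first case $B$ contains a sequence converging to $\infty$, because $S^+$ is Fr\'echet--Urysohn at $\infty$ by Theorem \ref{theorem:image} and Lemma \ref{lemma:transfer}. In the second case, say $B\subset\w\subset T^i$, the set $B$ is $\A_i$-positive, since it lies in no compact subset of $T$. Then $B\cap A$ is infinite for some $A\in\A_{1-i}$. This follows from Lemma \ref{lemma:ad} if $B$ is $\A$-positive, and is immediate otherwise. The set $B\cap A$ has finite intersection with every basic neighborhood in $T^i$, so it converges to $\infty$.

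Next, let $n^i$ be the copy of $n\in\w$ in $T^i$, and put $D=\{(n^0,n^1)\colon n\in\w\}$. The trace on $\w$ of a compact subset of $T^i$ is almost covered by finitely many members of $\A_i$. As $\w$ is $\A$-positive, we get $(\infty,\infty)\in\overline D$. By Lemma \ref{lemma:ad}, every infinite $B\subset\w$, positive or not, has infinite intersection with some $A^i_\alpha$. Along this intersection the points $n^i$ converge to $p_\alpha$. So no sequence from $D$ converges to $(\infty,\infty)$.
\end{proof}

The square of a homogeneous space is homogeneous, and it is well known that the product of two sequential compacta is sequential. Hence Theorems \ref{theorem:image} and \ref{theorem:square} give the following.

\begin{corollary}
It is consistent that the classes of first countable, Fr\'echet--Urysohn and sequential homogeneous compacta are pairwise different.
\end{corollary}

All the spaces $K_T$ have character exactly $\w_1$, and the method depends on the countability of the ordinal $\delta$ in Proposition \ref{prop:reduction}.

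\begin{question}
Is it consistent that some homogeneous sequential compactum has character greater than $\w_1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Arh70} A.V. Arhangel'skii, \textit{The Suslin number and cardinality. Characters of points in sequential bicompacta}, Dokl. Akad. Nauk SSSR 192 (1970), 255--258.

\bibitem{Arh78} A.V. Arhangel'skii, \textit{Structure and classification of topological spaces and cardinal invariants}, Russian Math. Surveys 33 (1978), no. 6, 33--96.

\bibitem{Bau73} J.E. Baumgartner, \textit{All $\aleph_1$-dense sets of reals can be isomorphic}, Fund. Math. 79 (1973), 101--106.

\bibitem{Car} N. Carlson, \textit{A survey of cardinality bounds on homogeneous topological spaces}, arXiv:2007.14326.

\bibitem{Dow88} A. Dow, \textit{An introduction to applications of elementary submodels to topology}, Topology Proc. 13 (1988), 17--72.

\bibitem{Fed68} V.V. Fedorchuk, \textit{Bicompacta with noncoinciding dimensionalities}, Soviet Math. Dokl. 9 (1968), 1148--1150.

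\bibitem{HG03} M. Hru\v{s}\'ak, S. Garc\'{\i}a Ferreira, \textit{Ordering MAD families a la Kat\v{e}tov}, J. Symbolic Logic 68 (2003), 1337--1353.

\bibitem{JKR76} I. Juh\'asz, K. Kunen, M.E. Rudin, \textit{Two more hereditarily separable non-Lindel\"of spaces}, Canad. J. Math. 28 (1976), 998--1005.

\bibitem{Kos99} P. Koszmider, \textit{Forcing minimal extensions of Boolean algebras}, Trans. Amer. Math. Soc. 351 (1999), 3073--3117.

\bibitem{Kur01} M.S. Kurili\'c, \textit{Cohen-stable families of subsets of integers}, J. Symbolic Logic 66 (2001), 257--270.

\bibitem{Mal87} V.I. Malykhin, \textit{A Fr\'echet--Urysohn compact set without points of countable character}, Mat. Zametki 41 (1987), 365--376.

\bibitem{vM03} J. van Mill, \textit{On the character and $\pi$-weight of homogeneous compacta}, Israel J. Math. 133 (2003), 321--338.

\bibitem{Mit05} W.J. Mitchell, \textit{Adding closed unbounded subsets of $\omega_2$ with finite forcing}, Notre Dame J. Formal Logic 46 (2005), 357--371.

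\bibitem{Pea03} E. Pearl (ed.), \textit{Problems from Topology Proceedings}, Topology Atlas, 2003, arXiv:math/0312456.

\bibitem{Sim80} P. Simon, \textit{A compact Fr\'echet space whose square is not Fr\'echet}, Comment. Math. Univ. Carolin. 21 (1980), 749--753.

\bibitem{SZ19} D. Sobota, L. Zdomskyy, \textit{Convergence of measures in forcing extensions}, Israel J. Math. 232 (2019), 501--529, arXiv:1909.09387.

\bibitem{dlV} R. de la Vega, \textit{Countable tightness, elementary submodels and homogeneity}, arXiv:math/0501076.

\end{thebibliography}

\end{document}
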